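\documentclass[aps,preprint,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\begin{document}

\title{The Exact Off-Shell Four-Tachyon Amplitude\\ in String Field Theory\\ and the Convergence of its Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate in closed form the infinite-matrix expression for the off-shell 4-tachyon amplitude of Witten's cubic string field theory. The off-shell factor $f(x)$, the Koba--Nielsen variable, and the separate matter and ghost determinants are explicit infinite products. They depend on the propagator length and on the root of one scalar equation, a deformation of Jacobi's series for $\eta^3$. This proves to all orders the relations by which Bars and Park obtained the Veneziano formula from the Moyal formulation. We show that the Taylor series of $f$ has radius of convergence exactly $1/2$, with coefficients asymptotic to $-\frac{\pi}{2}2^n/(n\ln n)^2$. We also derive the $1/L$ error of level truncation with its exact coefficient, and show that logarithms rule out an expansion of the quartic tachyon coupling in powers of $1/L$.
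\end{abstract}
\maketitle

\section{Introduction}

This paper gives an exact evaluation of the off-shell 4-tachyon amplitude of Witten's string field theory \cite{witten} in the Siegel gauge. Giddings \cite{giddings} obtained the on-shell amplitude by conformal mapping. Sloan \cite{sloan} and Samuel \cite{samuel} extended his method off shell. There the Veneziano integrand acquires a factor $f(x)$, defined by an integral whose parameters obey an equation among elliptic integrals.

Bars and Park \cite{BP} started instead from the infinite matrices of the Moyal star formulation (MSFT). They computed ten Taylor coefficients of $f$ and argued that its slope vanishes at $x=1/2$. They also reduced the Veneziano formula to two relations among their matrix functions, which they verified to finite order.

The most detailed later solution that we know is due to Forini, Grignani and Nardelli \cite{FGN}. They solved Samuel's equation as a series at each end of the range, with logarithms at $x=1/2$, and obtained twelve terms of the off-shell factor by numerical integration. In their treatment the ratio of ghost and matter determinants is fixed by comparison with Giddings' result. The sum over intermediate states has been studied numerically. Taylor \cite{taylor} observed errors of order $1/L$ at level $L$. Beccaria and Rampino \cite{BR} computed the quartic coupling through level 28 and estimated that the exponent equals 1 to within about $10^{-4}$.

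Here the truncated series are replaced by product formulas that hold for every propagator length. We derive them from the matrices, with each determinant evaluated separately. They allow us to continue the amplitude in the complex plane, to find the large order behavior of the series in \cite{BP}, and to prove the $1/L$ law for truncation on the level of fields.

Several of our tools are borrowed. The relation between Neumann matrices and sewn surfaces underlies the gluing theorem of \cite{LPP}. Belopolsky \cite{belopolsky} used elliptic functions and a $Z_2\times Z_2$ symmetry for quadratic differentials with four double poles, and F{\i}rat \cite{firat} obtained series for their mapping radii from classical conformal blocks. Our variation of the determinants is modelled on that of the Bergman and Prym tau functions \cite{KK}. Equations that fix the logarithmic derivative of a theta function, as ours does, also occur for Green functions on tori \cite{LW}.

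In section II we state the exact amplitude and deduce the Veneziano formula. Section III contains the derivation. In section IV we study the point $x=1/2$ and the convergence of the expansions, and in section V we apply the results to level truncation. An inequality needed in section IV is proved in the Appendix.

We now fix the notation. Let $\hat s=\alpha's$, $\hat t=\alpha't$, $\Delta=\sum_i(\alpha'k_i^2-1)$ and $q=e^{-\tau}$. The MSFT amplitude, with infinitely many modes, is \cite{BP}
\begin{equation}
A=\int_0^\infty d\tau\,a_4\,e^{-\tau-2\alpha+4\gamma+(\gamma+2\beta)\Delta}
\left[e^{(\hat s+2)(\tau+\alpha+2\beta)+(\hat t+2)2\beta}+(s\leftrightarrow t)\right].\label{amp}
\end{equation}
It is built from a matter matrix $M_+$, a ghost matrix $M_-$ and a vector $b=(b_o,b_e)$, where $o,e$ label odd and even modes. The matrices do not mix the two parities. Within each parity
\begin{equation}
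(M_\pm)_{mn}=\int_0^\infty\frac{V_mV_n\,d\kappa}{2\cosh\frac{\pi\kappa}{2}\pm1},\qquad
b_n=\int_0^\infty d\kappa\,V_n\frac{2t_\kappa^{\epsilon_n}}{3+t_\kappa^2}\sqrt{\frac{t_\kappa}{\kappa\cosh^2\frac{\pi\kappa}{4}}}.\label{Mb}
\end{equation}
Here $t_\kappa=\tanh(\pi\kappa/4)$, $\epsilon_o=0$ and $\epsilon_e=1$. With $\psi_n(\xi)=\xi^n/\sqrt n$ and $\xi=\tan y$, the orthonormal functions $V_n(\kappa)$ are defined by
\begin{equation}
\sum_oV_o\psi_o=\frac{\sinh\kappa y}{\sqrt{\kappa\sinh\frac{\pi\kappa}{2}}},\qquad
\sum_eV_e\psi_e=\frac{\cosh\kappa y-1}{\sqrt{\kappa\sinh\frac{\pi\kappa}{2}}}.\label{V}
\end{equation}
Put $N=\mathrm{diag}(1,2,\dots)$, $K_\pm=q^{N/2}M_\pm q^{N/2}$ and $\hat b=q^{N/2}b$. For $|q|<1$ the $K_\pm$ are trace class with norm below 1, so we may define
\begin{equation}
\mathcal B_\pm=\hat b_o^T(1\mp K_+)^{-1}\hat b_o,\quad
\mathcal E=\hat b_e^T(1-K_+)^{-1}\hat b_e,\quad D_\pm=\det(1-K_\pm^2).
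\end{equation}
With $\omega=\ln(27/16)$, the functions in Eq.~(\ref{amp}) are
\begin{equation}
\alpha=\omega-\mathcal B_+-\mathcal E,\quad\beta=\frac{\mathcal B_++\mathcal B_-}{2},\quad
\gamma=-\frac\omega2-\mathcal B_+,\quad a_4=g^2e^{3\omega}\frac{D_-}{D_+^{d/2}}.\label{abc}
\end{equation}
A dot denotes $d/d\tau$.

\section{Off-shell 4-tachyon scattering}

Define $x=1-e^{-2\beta}$ and $f=e^{\gamma+2\beta}$. The two relations of \cite{BP} are
\begin{equation}
e^{-\tau-\alpha-2\beta}=x,\qquad -g^2\dot x=a_4\,e^{-\tau-2\alpha+4\gamma}.\label{rel}
\end{equation}
If they hold, and $x$ decreases from $1/2$ to $0$, then Eq.~(\ref{amp}) becomes
\begin{equation}
A=g^2\int_0^1dx\;x^{-\hat s-2}(1-x)^{-\hat t-2}f(x)^\Delta,\qquad f(1-x)=f(x).\label{ven}
\end{equation}

Our result is expressed through the equation
\begin{equation}
\sum_{n\in\mathbb Z}(4n-1)\,q^{n(n-1)}\lambda^{n(2n-1)}
=-1+3\lambda-q^2(5\lambda^3-7\lambda^6)-q^6(9\lambda^{10}-11\lambda^{15})-\dots=0.\label{master}
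\end{equation}
At $q=1$ the series is Jacobi's expansion of $-\prod_{n\ge1}(1-\lambda^n)^3$. For $0<q<1$ it has exactly one root in $0<\lambda<1$. In terms of this root set
\begin{equation}
\sigma=q\lambda,\quad p=q\lambda^2,\quad
\theta(w)=\prod_{n\ge0}(1-p^{2n}w)(1-p^{2n+2}/w),\quad J=\prod_{n\ge1}(1-p^{2n}).
\end{equation}
\emph{For every $\tau>0$ the off-shell factor is}
\begin{equation}
\boxed{\;f=\frac{\theta(p)^2\theta(-\sigma)^2\theta(-\lambda)^2}{4\sqrt\lambda}
=\frac1{4\sqrt\lambda}\prod_{n\ge0}\frac{(1+\lambda p^n)^2(1+\sigma p^n)^2}{(1+p^{n+1})^4}\;}\label{f}
\end{equation}
\emph{and the Koba--Nielsen variable satisfies the first relation in Eq.~(\ref{rel}) together with}
\begin{equation}
x=\sigma\left[\frac{\theta(-1)\theta(\lambda)}{\theta(p)\theta(-\sigma)}\right]^2,\quad
1-x=\left[\frac{\theta(-p)\theta(\sigma)}{\theta(p)\theta(-\sigma)}\right]^2,\quad
\frac{-\dot x}{x(1-x)f}=\frac{2J^2\sqrt\lambda}{\theta(\lambda^2)}.\label{x}
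\end{equation}
\emph{The determinants are}
\begin{equation}
D_\pm=\left[\frac{27\,\theta(-\lambda)^4}{256\,\lambda J^5}\right]^{1/3}
\left[\frac{32\,\lambda J^6\theta(\lambda^2)}{3\,\theta(-\lambda)^4}\right]^{(8\mp3)/18}.\label{D}
\end{equation}
These statements are proved in section III. We will use the standard identities
\begin{gather}
\theta(p^2/w)=\theta(w),\quad\theta(1/w)=-\theta(w)/w,\quad J\theta(-w)=\sum_np^{n(n-1)}w^n,\nonumber\\
\theta(w^2)=\theta(w)\theta(-w)\theta(pw)\theta(-pw),\quad\theta(-1)\theta(p)\theta(-p)=2.\label{id}
\end{gather}
Since $\sigma\lambda=p$, they give $\theta(\pm p\sigma)=\theta(\pm\lambda)$ and $\theta(\sigma^2)=\theta(\lambda^2)$.

The second relation in Eq.~(\ref{rel}) now takes two lines. For $d=26$, Eqs.~(\ref{f})--(\ref{id}) give
\begin{equation}
\frac{a_4}{g^2}=\frac{32\,\lambda J^2}{\theta(-\lambda)^4\theta(\lambda^2)^3},\qquad
x(1-x)f^3=\frac{q\,\theta(\lambda^2)^2\theta(-\lambda)^4}{16\sqrt\lambda}.\label{a4}
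\end{equation}
By the first relation, $e^{-\tau-2\alpha+4\gamma}=x^2(1-x)^2f^4/q$. Multiplying, we find
$a_4e^{-\tau-2\alpha+4\gamma}=2g^2x(1-x)fJ^2\sqrt\lambda/\theta(\lambda^2)$, which is $-g^2\dot x$ by Eq.~(\ref{x}). For any other $d$ there is an extra factor $D_+^{13-d/2}\neq1$. Equation (\ref{x}) also shows that $\dot x<0$ and $x(\infty)=0$, and section IV gives $x(0)=1/2$. Thus Eq.~(\ref{ven}) holds exactly in $d=26$.

To compare with earlier expansions, iterate Eq.~(\ref{master}):
\begin{equation}
3\lambda=1+128(q/27)^2+46464(q/27)^4+\dots.
\end{equation}
The logarithms of the products are
\begin{align}
\beta&=\sum_{m\ \rm odd}\frac2m\frac{\sigma^m(1-\lambda^m)^2}{1-p^{2m}}
=\frac{8q}{27}+\frac{1568\,q^3}{3\cdot27^3}+\frac{611888\,q^5}{5\cdot27^5}+\dots,\\
\ln f&=\ln\frac{(1+\lambda)^2}{4\sqrt\lambda}-2\sum_{m\ge1}\frac{(-\sigma)^m(1-\lambda^m)^2}{m(1-p^m)}\nonumber\\
&=-\frac\omega2+\frac{8q}{27}-\frac{40\,q^2}{27^2}+\frac{1568\,q^3}{3\cdot27^3}-\frac{6632\,q^4}{27^4}+\dots.
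\end{align}
Also $a_4=g^2e^{3\omega}(1+\frac{68}{243}q^2+\frac{2798}{19683}q^4+\dots)$. All these coefficients agree with \cite{BP}.

\section{Computational techniques}

\subsection{Kernels and the gluing condition}

Equations (\ref{Mb}) and (\ref{V}) give
\[
\sum(M_\pm)_{mn}d\psi_m(\xi)d\psi_n(\xi')=dy\,dy'\int_0^\infty d\kappa\,\kappa\cosh\kappa(y+y')
\left[\coth\tfrac{\pi\kappa}2-\left(\coth\tfrac{3\pi\kappa}4\right)^{\pm1}\right].
\]
We expand the bracket in $Q=e^{-\pi\kappa/2}$ and integrate term by term, which produces partial fraction series of trigonometric functions. With $C=(-1)^N$ and $Y=\frac23(y-y')$ the result is
\begin{equation}
W_\pm\equiv\frac{d\xi\,d\xi'}{(\xi-\xi')^2}+\sum(M_\pm C)_{mn}d\psi_m(\xi)d\psi_n(\xi')
=\frac{4\,dy\,dy'}{9\sin^2Y}\times\begin{cases}1&(+)\\ \cos Y&(-).\end{cases}\label{W}
\end{equation}
In the same way
\begin{align*}
\sqrt2\sum b_o\psi_o&=2\int_0^\infty\frac{d\kappa}\kappa\,\frac{Q-Q^2}{1-Q^3}\sinh\kappa y,\\
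\sqrt2\sum b_e\psi_e&=2\int_0^\infty\frac{d\kappa}\kappa\left[\frac{2-Q-Q^2}{1-Q^3}-\frac2{1+Q}\right](\cosh\kappa y-1)
\end{align*}
lead to
\begin{align}
\Phi_o&\equiv\ln\frac{\sin(\frac\pi3+\frac{2y}3)}{\sin(\frac\pi3-\frac{2y}3)}=\sqrt2\sum b_o\psi_o,\\
\Phi_e&\equiv\ln\frac{\sin(\frac\pi3+\frac{2y}3)\sin(\frac\pi3-\frac{2y}3)}{\sin^2\frac{2y}3}
=\omega-2\ln\xi+\sqrt2\sum b_e\psi_e.
\end{align}
These are the familiar Neumann functions \cite{GJ}. The doubled vertex is the cylinder $y\sim y+3\pi/2$, closed to a sphere by the two midpoints $y=\pm i\infty$. Its punctures are at $y=0,\pm\pi/2$. We call a function or form \emph{twisted} if it lives on the double cover branched at the midpoints and is odd under exchange of the sheets. The kernel $W_+$ is single valued and $W_-$ is twisted. Both are holomorphic apart from the double pole.

Let $F$ be holomorphic on the vertex outside a disk $|\xi|\le r<1$, either single valued $(+)$ or twisted $(-)$. Near the disk write $F=F_0+\sum_{n>0}(F_n\xi^n+F_{-n}\xi^{-n})/\sqrt n$. The product $W_\pm F$ is single valued in the second argument of $W_\pm$. Its only pole is on the diagonal, with residue $dF$. The residue theorem and Eq.~(\ref{W}) then give
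\begin{equation}
F_m=-\sum_n(M_\pm C)_{mn}F_{-n}.
\end{equation}

Now join two vertices along the neck $\sqrt q<|\zeta|<1/\sqrt q$, with $\xi_L=\sqrt q/\zeta$ and $\xi_R=\sqrt q\,\zeta$. On the neck write $F=F_0+\sum(a_n^+\zeta^n+a_n^-\zeta^{-n})/\sqrt n$. The last equation becomes
\begin{equation}
a^-=-K_\pm Ca^+\ \ \text{if $F$ extends to the left},\qquad
a^+=-K_\pm Ca^-\ \ \text{if $F$ extends to the right}.\label{glue}
\end{equation}

The glued surface is a sphere. Let $z$ map its left half onto the unit disk, with $y=3\pi/4$ sent to $0$ and $\zeta=1$ to $1$, and extend $z$ by reflection. The symmetries $\zeta\to-\zeta,\ 1/\zeta,\ \bar\zeta$ act as $z\to-z,\ 1/z,\ \bar z$. The punctures are at $\pm z_1$ and $\pm1/z_1$, where $z_1\in(0,1)$ is the point $y=\pi/2$ of the left vertex. There the local coordinate is $\xi_1=\tan(y-\pi/2)$, and we put $r_1=|dz/d\xi_1|$.

\subsection{Computation of $\alpha,\beta,\gamma$}

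Consider first
\[
F=\ln\frac{z+z_1}{z-z_1}\pm\ln\frac{1+z_1z}{1-z_1z}.
\]
By symmetry it has only odd modes, with $a^-=a$ and $a^+=\pm a$. The difference $\tilde F=F-\Phi_o$ is holomorphic on the left and odd in $z$. So Eq.~(\ref{glue}) gives $a-\sqrt2\hat b_o=\pm K_+a$. The residue theorem for $\tilde F\,d\Phi_o$ on the left half gives
\[
2\tilde F(z_1)=\sqrt2\,\hat b_o^Ta^+=\pm2\mathcal B_\pm.
\]
Near $z_1$ we have $\mathrm{Re}\,\Phi_o\to-\ln|\xi_1|+\omega/2$, and therefore
\begin{equation}
\pm\mathcal B_\pm=\ln\frac{2z_1}{r_1}\pm\ln\frac{1+z_1^2}{1-z_1^2}-\frac\omega2.\label{Bpm}
\end{equation}

Next take $F=\ln[(z^2-z_1^2)/(1-z_1^2z^2)]$. It equals $2\ln\zeta$ plus even modes, with $a^-=-a^+=a$ and no constant term. Now $\tilde F=F-\Phi_e$ is holomorphic on the left and even in $z$, with constant term $-\omega-\tau$. Equation (\ref{glue}) gives $a-\sqrt2\hat b_e=K_+a$. The residue theorem for $\tilde F\,d\Phi_e$ gives $\tilde F(z_1)=\mathcal E-\omega-\tau$. Since $\mathrm{Re}\,\Phi_e\to\ln|\xi_1|-\omega/2$ near $z_1$,
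\begin{equation}
\mathcal E-\omega-\tau=\ln\frac{2z_1r_1}{1-z_1^4}+\frac\omega2.\label{E}
\end{equation}

Define $X=4z^2/(1+z^2)^2$. Inserting Eqs.~(\ref{Bpm}) and (\ref{E}) in Eq.~(\ref{abc}), we obtain
\begin{equation}
1-e^{-2\beta}=e^{-\tau-\alpha-2\beta}=X(z_1),\qquad
f=\frac{r_1}4\,\partial_z\ln\frac X{1-X}\Big|_{z_1}.\label{fgeo}
\end{equation}
This proves the first relation in Eq.~(\ref{rel}).

\subsection{Transformation to the torus}

Cut each vertex along $\mathrm{Re}\,y=3\pi/4$, from one midpoint to the other. What remains is an annulus. Map it to $\sqrt p<|u|<1/\sqrt p$, with $u=1$ at $z=1$ and the left half inside the unit circle. For the moment this defines $p$. The puncture $z_1$ goes to a real point $u=\sqrt\sigma$ with $p<\sigma<1$, and we define $\lambda=p/\sigma$.

The symmetries act as $u\to-u,\ 1/u,\ \bar u$. The left midpoints are at $u=\pm i\sqrt p$, and the two banks of the left cut are identified by $u\to-p/u$. The double cover branched at the four midpoints is thus the torus $u\sim p^2u$, and $u\to-p/u$ exchanges its sheets.

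On the cut left vertex $\zeta=\sqrt q\cot y$. This function vanishes simply at the punctures, where $|\zeta|=\sqrt q\,|\xi_1|$. It equals $\pm i\sqrt q$ at the midpoints and changes to $-q/\zeta$ across the cut. Write
\[
\rho=\ln\zeta,\qquad d\rho=G\,du/u,\qquad w=u^2.
\]
Then $G$ is elliptic, with $G(w)=G(1/w)=G(p^2w)$. Its poles are at $w=\sigma^{\pm1}$, where $d\rho$ has residues $\pm1$, and its mean on $|w|=1$ is 1. These data determine $G$, and hence
\begin{equation}
\zeta=u\,\frac{\theta(\sigma/w)}{\theta(\sigma w)},\qquad
G=1-2\mathcal L(\sigma/w)-2\mathcal L(\sigma w),\qquad\mathcal L(w)=\frac{w\theta'(w)}{\theta(w)}.\label{zeta}
\end{equation}

Two conditions hold at the midpoint $w=-p$. First, $|\zeta|=\sqrt q$. By Eq.~(\ref{id}) this reads $\sqrt p/\lambda=\sqrt q$, so $p=q\lambda^2$ and $\sigma=q\lambda$. Second, $d\rho$ has a double zero there, so
\begin{equation}
G(-p)=4\mathcal L(-\lambda)-1=0.
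\end{equation}
By the triple product in Eq.~(\ref{id}), this is Eq.~(\ref{master}).

The function $X$ is even and elliptic of order two on the torus $w\sim p^2w$. It takes the values $0,1,\infty$ at the half periods $w=p,1,-1$. Matching zeros, poles and one value or residue gives
\begin{gather}
X=w\left[\frac{\theta(-1)\theta(pw)}{\theta(p)\theta(-w)}\right]^2,\qquad
1-X=\left[\frac{\theta(-p)\theta(w)}{\theta(p)\theta(-w)}\right]^2,\nonumber\\
w\partial_w\ln\frac X{1-X}=J^2\theta(p)^2\,\frac{\theta(-w)\theta(-pw)}{\theta(w)\theta(pw)}.\label{X}
\end{gather}
At $w=\sigma$ we get the first two formulas of Eq.~(\ref{x}). Equation (\ref{zeta}) gives $d\zeta/du=2J^2/\theta(\lambda^2)$ at the puncture. So Eq.~(\ref{fgeo}) becomes
\begin{equation}
f=\frac{\theta(\lambda^2)}{4J^2\sqrt\lambda}\,w\partial_w\ln\frac X{1-X}\Big|_{w=\sigma}.\label{f2}
\end{equation}
With Eq.~(\ref{X}) and the duplication formula, this is Eq.~(\ref{f}).

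\subsection{Variation with $\tau$}

Let $T=\ln p$, and let primes in this subsection and the next denote $\partial_\mu$. Define
\[
\mathcal F(\mu,T)=\ln\sum_np^{(n-1/2)^2}e^{(n-1/2)\mu},\qquad U=\mathcal F''.
\]
The heat equation reads $\partial_T\mathcal F=U+\mathcal F'^2$. We have $U=E_2/12-\wp(\mu+i\pi)$, where $\wp$ has periods $2\pi i$ and $2T$. Here $E_2=12\,\partial_T\ln\eta$ and $\eta=p^{1/12}J$.

Write $\langle\cdot\rangle$ for the mean over an imaginary period. Then $\langle U\rangle=0$. With $m=\langle U^2\rangle$, the Weierstrass equations are
\begin{equation}
U''=-6U^2+E_2U+6m,\qquad U'^2=-4U^3+E_2U^2+12mU+\text{const}.\label{weier}
\end{equation}
A star denotes the value at $\mu=\ln\lambda$. The product formula for $\wp'$ gives
\begin{equation}
U_*'=\frac{\lambda J^6\theta(\lambda^2)}{\theta(-\lambda)^4}>0\qquad(p<\lambda<1).\label{Uprime}
\end{equation}

Equation (\ref{master}) says that $\mathcal F_*'=-1/4$, and at this point $\tau=2\mu-T$. The derivative at fixed $\tau$ is $\nabla=\partial_T+\frac12\partial_\mu$. At a root, the heat equation and Eq.~(\ref{weier}) give
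\begin{gather}
\nabla\mathcal F=U_*-\tfrac1{16},\qquad\nabla\mathcal F'=U_*',\nonumber\\
\nabla U=-4U_*^2+E_2U_*+6m,\qquad\nabla U'=(E_2-6U_*)U_*'.\label{nabla}
\end{gather}
At fixed $q$, therefore, $\mathcal F_*'$ increases strictly through every root in $0<\lambda<1$. So the root is unique and analytic in $\tau$. It tends to $1/3$ as $q\to0$.

Along the root $d/d\tau=\frac12\partial_\mu+\dot T\nabla$. Put $k=1/(2U_*')$. The constancy of $\mathcal F_*'$ gives $\dot T=-kU_*$, and then
\begin{equation}
\frac d{d\tau}\Big(\mathcal F_*+\frac\tau8+\frac T{16}\Big)=-kU_*^2,\qquad
\frac{d\ln\eta}{d\tau}=-\frac{kE_2U_*}{12},\qquad\frac{d\ln U_*'}{d\tau}=6km.\label{flow}
\end{equation}

The variable $x$ is a cross ratio of $U_*$ and the three finite half-period values $U_i$. Since $U'=0$ at those points, the heat equation gives $dU_i/dT=-4U_i^2+E_2U_i+6m$. This is the Riccati equation that $U_*$ obeys in Eq.~(\ref{nabla}). Riccati flows preserve cross ratios, so $\nabla x=0$. Hence
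\[
\dot x=\tfrac12\partial_\mu x=-\tfrac12w\partial_wX|_{w=\sigma}.
\]
With Eq.~(\ref{f2}) this proves the last formula of Eq.~(\ref{x}).

\subsection{Computation of the determinants}

Let $v=\ln u$ and $\mathcal P=\wp-E_2/12$. The kernels
\[
\mathcal W_\pm=\left[\mathcal P(v_1-v_2)\mp\mathcal P(v_1+v_2-\ln(-p))\right]dv_1dv_2
\]
are respectively single valued and twisted on the glued sphere. They have a double pole on the diagonal, no other singularity, and no period around the neck. On the neck write
\[
\mathcal W_\pm=\frac{d\zeta_1d\zeta_2}{(\zeta_1-\zeta_2)^2}+R_\pm .
\]
Expand $R_\pm$ in the forms $d\psi_n(\zeta^{\pm1})$ in each variable. Its coefficients form four blocks $R^{++},R^{+-},R^{-+},R^{--}$.

We apply Eq.~(\ref{glue}) to a primitive of $\mathcal W_\pm$ in $\zeta_1$, on either side of $\zeta_2$. For $|\zeta_1|<|\zeta_2|$ the singular term is $-\sum_nd\psi_n(\zeta_1)d\psi_n(1/\zeta_2)$, and for $|\zeta_1|>|\zeta_2|$ the variables are exchanged. This gives
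\[
R^{--}=-K_\pm C(R^{+-}-1),\qquad R^{+-}=-K_\pm CR^{--}.
\]
Hence $R^{+-}=-K_\pm^2(1-K_\pm^2)^{-1}$, and $R^{-+}$ is the same by symmetry. Since $\dot K_\pm=-\frac12(NK_\pm+K_\pm N)$,
\begin{equation}
\frac{d\ln D_\pm}{d\tau}=2\,\mathrm{Tr}\,NK_\pm^2(1-K_\pm^2)^{-1}
=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{R_\pm(\zeta,\zeta)}{d\rho}.
\end{equation}

Now set $\mu=\ln(p/w)$. On the diagonal
\[
R_\pm=\left(-\tfrac1{12}E_2\pm U\right)dv^2+\tfrac16\{v,\zeta\}d\zeta^2,\qquad
\{v,\zeta\}d\zeta^2=\tfrac12d\rho^2-\{\rho,v\}dv^2,
\]
where the braces are Schwarzian derivatives. An integration by parts gives $\langle\{\rho,v\}/G\rangle=2\langle G'^2/G^3\rangle$. Using $\langle G\rangle=1$, we find
\begin{equation}
\frac{d\ln D_\pm}{d\tau}=\frac1{12}+\Big\langle\frac{-E_2/12\pm U}G\Big\rangle-\frac13\Big\langle\frac{G'^2}{G^3}\Big\rangle.\label{dD}
\end{equation}

The function $1/G$ has a double pole at the midpoint and simple zeros at the punctures. The residue of $d\rho$ fixes it to be $1/G=-k(U-U_*)$. The first mean in Eq.~(\ref{dD}) is therefore $-k(E_2U_*/12\pm m)$. For the second, divide the cubic in Eq.~(\ref{weier}) by $U-U_*$:
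\[
\Big\langle\frac{G'^2}{G^3}\Big\rangle=-k\Big\langle\frac{U'^2}{U-U_*}\Big\rangle
=\frac14-k\,(8m-4U_*^2+E_2U_*).
\]
The constants cancel, leaving
\begin{equation}
\frac{d\ln D_\pm}{d\tau}=k\left[-\frac43U_*^2+\frac14E_2U_*+\frac{8\mp3}3\,m\right].
\end{equation}
Each term is a total derivative by Eq.~(\ref{flow}). Thus
\[
D_\pm\propto e^{\frac43(\mathcal F_*+\tau/8+T/16)}\,\eta^{-3}\,(U_*')^{(8\mp3)/18}.
\]
We insert $e^{\mathcal F_*}=p^{1/4}\lambda^{-1/2}J\theta(-\lambda)$ and Eq.~(\ref{Uprime}), and require $D_\pm=1$ at $q=0$. The result is Eq.~(\ref{D}).

\section{Analytic structure of the off-shell factor}

\subsection{The turning point $x=1/2$}

As $\tau\to0$ the products converge slowly, and we pass to the dual nome
\[
h=e^{-\Lambda},\qquad\Lambda=-\frac{\pi^2}{\ln p},\qquad
\phi=-\frac{\Lambda\ln\sigma}{2\pi}=\frac\pi4+\delta,\qquad\delta=\frac{\tau\Lambda}{4\pi}.
\]
Let $\vartheta_j(\phi)$ be Jacobi's functions of nome $h$, with $\vartheta_j=\vartheta_j(0)$. Poisson summation gives
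$J\theta(-\lambda)=\sqrt{\Lambda/\pi}\,e^{\phi^2/\Lambda}\vartheta_3(\phi)$, with analogous formulas for the other factors. Equations (\ref{master}), (\ref{x}) and (\ref{f}) become
\begin{gather}
\hat\tau\equiv\frac\tau{8\pi}=-\frac{\vartheta_3'(\phi)}{4\vartheta_3(\phi)}
=h\left[\cos2\delta+h\sin4\delta+O(h^2\delta^2)\right],\label{dual}\\
1-x=\left[\frac{\vartheta_3\,\vartheta_1(\phi)}{\vartheta_2\,\vartheta_4(\phi)}\right]^2,\qquad
f=e^{-\tau/4+\tau^2\Lambda/4\pi^2}\left[\frac{\vartheta_3(\phi)\vartheta_4(\phi)}{\vartheta_3\vartheta_4}\right]^2.\label{dualxf}
\end{gather}
Also $\dot x=(\Lambda/4\pi)\,\partial_\phi x$, with the derivative taken at fixed $h$.

Put $\ell=\ln(8\pi/\tau)$ and $h=\hat\tau e^\chi$, so that $\delta=2\hat\tau\ell-2\hat\tau\chi$. After division by $\hat\tau$, Eq.~(\ref{dual}) is holomorphic in the three variables $\hat\tau,\hat\tau\ell,\chi$ near the origin. The implicit function theorem gives a convergent double series
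\begin{equation}
\chi=8\hat\tau^2(\ell^2-\ell)+O(\tau^3\ell^3).\label{chi}
\end{equation}
For small $\tau>0$ this solution has $0<\lambda<1$, so it is our root. Consequently $x$ and $f$ are convergent power series in $\tau$ and $\tau\ell$, valid for small $|\tau|$ with $|\arg\tau|\le\pi$. From Eq.~(\ref{dualxf}),
\begin{equation}
1-x=\tfrac12+\tfrac12\sin2\delta+2h\cos^22\delta-6h^2\sin2\delta\cos^22\delta+O(h^3),\label{xdual}
\end{equation}
and therefore
\begin{equation}
x=\frac12-\frac\tau{4\pi}(\ell+1)+O(\tau^3\ell^3),\qquad f=1-\frac\tau4+O(\tau^2\ell).\label{local}
\end{equation}
Eliminating $\tau$, we obtain
\begin{equation}
1-f(x)\sim\frac{\pi\,|x-\frac12|}{\ln(1/|x-\frac12|)},\qquad
f'(x)\sim\frac\pi{\ln(1/(\frac12-x))}\quad(x\uparrow\tfrac12).
\end{equation}
So $f$ is continuously differentiable on $[0,1]$, but $f'$ obeys no H\"older condition at $x=1/2$.

This confirms the vanishing slope found in \cite{BP} and amends two intermediate statements there. The limit of $\dot\gamma+2\dot\beta$ at $\tau=0$ is $-1/4$ rather than $-1$. Also, $a_4$ has no finite limit, since $a_4\sim4g^2\ell/\pi$.

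\subsection{Continuation in $q$}

\emph{The functions $\alpha,\beta,\gamma,a_4$ are holomorphic in the $q$ plane cut along $(-\infty,-1]$ and $[1,\infty)$.}

In $|q|<1$ this follows from the matrix expressions. To go further we use the theorem of Ahlfors and Bers \cite{AB}. If a Beltrami coefficient of norm less than 1 depends holomorphically on a parameter, then so do the values of the normalized quasiconformal map.

For $\mathrm{Re}\,\tau>0$ the glued spheres differ by an affine stretch of the neck. So the cross ratios of their punctures and midpoints are holomorphic in $\tau$.

Suppose also that $0<\mathrm{Im}\,\tau<\pi$. In the coordinate $\rho$ the midpoints lie at $\pm\tau/2+i\pi/2$ modulo $i\pi$. They divide the neck into four triangles with sides $\tau$, $i\pi-\tau$ and $i\pi$. Attach each triangle to the external leg along its side $i\pi$. The surface then consists of four half-infinite cylinders glued along their edges. Each is bounded by a broken line with steps $\tau$, $i\pi-\tau$, $i\pi$.

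All three steps have positive imaginary part, so this description makes sense for either sign of $\mathrm{Re}\,\tau$. The surface is the image of the one at $\tau=i\pi/2$ under
\[
\rho\mapsto\mathrm{Re}\,\rho+S(\mathrm{Im}\,\rho),
\]
where $S$ is piecewise linear with slopes $2\tau/\pi$, $2(i\pi-\tau)/\pi$ and $i$. The map is affine on each edge and respects the gluing. Its Beltrami coefficient $(1+iS')/(1-iS')$ is holomorphic in $\tau$ and has modulus below 1.

The eight marked points therefore move holomorphically and stay distinct in the whole strip $0<\mathrm{Im}\,\tau<\pi$. Hence $\ln p$ and $\ln\sigma$ continue holomorphically, with $|p|<1$ and with $w=\sigma$ never a half period. The products for $x$, $1-x$, $f$ and $a_4$ stay finite and nonzero. Complex conjugation gives the other half plane, which proves the claim.

The behavior at $q=-1$ follows from that at $q=1$. Indeed $\mathcal B_\pm(-q)=-\mathcal B_\mp(q)$, so
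\begin{equation}
x(-q)=\frac{x}{x-1},\qquad f(-q)=(1-x)f.\label{parity}
\end{equation}

\subsection{Convergence of the series in $x$}

\emph{The series $f=\sum f_nx^n$ has radius of convergence $1/2$, and}
\begin{equation}
f_n\sim-\frac\pi2\,\frac{2^n}{n^2\ln^2n}\qquad(n\to\infty).\label{fn}
\end{equation}

The main point is to exclude other singularities in $|x|\le1/2$. Use the variable $\nu=-1+2(1-x)/(X-x)$. It sends the puncture to infinity, $X=1,\infty$ to $\nu=\pm1$, and $X=0$ to $\nu=-B$, where $B=2/x-1$. Let $\nu=-c$ be the midpoint. The zeros, poles and residue of $d\rho^2$ give
\[
d\rho^2=\frac{(\nu+c)\,d\nu^2}{(\nu+B)(\nu^2-1)}.
\]
The circle $|w|=1$ covers $[-1,1]$ twice, and on it $\oint d\rho=i\pi$. So for $0<x<1/2$,
\begin{equation}
H(c,B)\equiv\frac1\pi\int_{-1}^1\sqrt{\frac{c+\nu}{B+\nu}}\,\frac{d\nu}{\sqrt{1-\nu^2}}=\frac12.\label{H}
\end{equation}

For $B\notin[-1,1]$, the function $H^2$ is holomorphic in $c\notin[-1,1]$. It is continuous up to both sides of the cut and grows linearly at infinity. For large $|B|$ it is small on the cut and close to $c/B$ on $|c|=|B|$. The argument principle then shows that $H^2=1/4$ has exactly one root.

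The disk $|x|\le1/2$ corresponds to $|B+1|\ge4$. The Appendix shows that in this region $H^2\ne1/4$ on the cut, unless $B=3$. So there is exactly one root $c(B)$ throughout the region with $B=3$ removed, and it is holomorphic. It differs from $B$, because $H^2(B,B)=1$.

The four branch points and the puncture thus stay distinct. As before, $\ln p$, $\ln\sigma$ and $f$ continue along every path in $0<|x|\le1/2$ that avoids $x=1/2$. Since $f$ is regular at $x=0$, it is holomorphic near every point of the closed disk except $1/2$.

Near that point put $\varepsilon=1-2x$. Equation (\ref{local}) gives
\[
\ln(1/\varepsilon)=\ell-\ln(4\ell+4)+o(1).
\]
The derivative of the right side tends to 1 as $\mathrm{Re}\,\ell\to\infty$ in $|\mathrm{Im}\,\ell|<\pi$. The relation can therefore be inverted for small $\varepsilon$ with $|\arg\varepsilon|<3\pi/4$. Differentiating Eq.~(\ref{local}) twice, we find in this sector
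\[
f''(x)\sim-\frac{2\pi}{\varepsilon\ln^2(1/\varepsilon)}.
\]

We now use the transfer theorem of \cite{FO}. Suppose that a function of $z$ is holomorphic in $|z|<1+\epsilon$, $|\arg(1-z)|<3\pi/4$, and is asymptotic there to $(1-z)^{-1}\ln^{-2}(1-z)$ as $z\to1$. Then its Taylor coefficients are asymptotic to $\ln^{-2}n$. Applied to $f''$ with $z=2x$, this gives Eq.~(\ref{fn}).

The series of \cite{BP} thus converges absolutely on the whole range $0\le x\le1/2$, and its coefficients are eventually negative. Truncated at large order $n$, it overshoots $f(1/2)$ by about $\pi/(2n\ln^2n)$. It overshoots the slope by about $\pi/\ln n$, which explains why ten terms gave a slope near $0.5$ instead of $0$.

\section{Level truncation}

Expand the integrand of one channel as
\begin{equation}
\mathcal I(q)=\frac{dx}{dq}\Big(\frac xq\Big)^{-\hat s-2}(1-x)^{-\hat t-2}f^\Delta=\sum_{n\ge0}c_nq^n.
\end{equation}
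Then $A=g^2\sum_nc_n/(n-\hat s-1)+(s\leftrightarrow t)$, where the $n$th term is the exchange of all fields of level $n$. Let $A_L$ be the sum over $n\le L$.

By section IV B, we may push the Cauchy contour for $c_n$ onto a circle $|q|=1+\epsilon$ and two loops around the cuts. The circle contributes an exponentially small amount. On the loop at $q=1$, Hankel's formula turns $\tau^a$ into $n^{-a-1}/\Gamma(-a)$. Powers of $\ell$ follow by differentiating in $a$, and a remainder $O(\tau^i\ell^j)$ contributes $O(n^{-i-1}\ln^jn)$.

By Eq.~(\ref{parity}), $\mathcal I(-q)$ is $\mathcal I(q)$ with $\hat t$ replaced by $\hat u=-\hat s-\hat t-\Delta-4$. This determines the loop at $q=-1$. Equation (\ref{local}) gives
\[
\mathcal I=\frac{2^{\hat s+\hat t+2}}\pi\,\ell\left[1+\frac{\hat s-\hat t}{2\pi}\tau\ell+\text{const}\cdot\tau+O(\tau^2\ell^2)\right],
\]
and therefore
\begin{equation}
c_n=\frac{2^{\hat s+\hat t+2}}\pi\left[\frac1n-\frac{(\hat s-\hat t)\ln n}{\pi n^2}\right]+(-1)^n(\hat t\to\hat u)+O(n^{-2}).
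\end{equation}
In the tail of the level sum the alternating terms give $O(L^{-2})$. The remaining logarithms cancel between the two channels. For fixed momenta away from the poles, on or off shell, we conclude that
\begin{equation}
A-A_L=g^2\,\frac{2^{\hat s+\hat t+3}}{\pi L}+O(L^{-2}).
\end{equation}

At zero momentum $\mathcal I=a_4/g^2$ is even in $q$. The quartic coupling of \cite{taylor,BR}, truncated at even level $L$, is
\begin{equation}
\gamma_4(L)=-\frac92\Big(\frac{16}{27}\Big)^3\sum_{n=2}^L\frac{c_n}{n-1}.
\end{equation}
Here we carry the expansion two orders further. We have $\mathcal I=-\dot x\,[x(1-x)]^{-2}qf^{-4}$. To second order, Eqs.~(\ref{dualxf}) and (\ref{xdual}) give
\begin{align*}
-\dot x&\simeq\frac\Lambda{4\pi}(1-2\delta^2-16h\delta-12h^2),\\
[x(1-x)]^{-2}&\simeq16\,[1+8(\delta+2h)^2],\\
qf^{-4}&\simeq1-\tau^2\Lambda/\pi^2-32h^2.
\end{align*}
With $\Lambda=\ell-\chi$ and Eq.~(\ref{chi}), their product is
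\begin{equation}
\mathcal I=\frac4\pi\left[\ell+\hat\tau^2(24\ell^3-40\ell^2-4\ell)\right]+O(\tau^3\ell^4).
\end{equation}
Let $\ell_n=\ln(8\pi n)+\gamma_E-\frac32$, where $\gamma_E$ is Euler's constant. Hankel's formula turns $\tau^2\ell$, $\tau^2\ell^2$ and $\tau^2\ell^3$ into $n^{-3}$ times $2$, $4\ell_n$ and $6\ell_n^2-\pi^2-\frac{15}2$ respectively. For even $n$ the two loops contribute equally, so
\begin{equation}
c_n=\frac8{\pi n}+\frac{18}{\pi^3n^3}\left(\ell_n^2-\frac{10}9\ell_n-\frac{\pi^2}6-\frac{47}{36}\right)+O\Big(\frac{\ln^4n}{n^4}\Big).\label{cn}
\end{equation}
Summing over even $n>L$ gives
\begin{equation}
\gamma_4(L)-\gamma_4=\frac{2^{13}}{3^7\pi}\left[\frac1L-\frac1{2L^2}+\frac{3\ln^2L}{4\pi^2L^3}+O\Big(\frac{\ln L}{L^3}\Big)\right].\label{g4}
\end{equation}
This proves that the exponent estimated in \cite{BR} is exactly 1. It also shows that $\gamma_4(L)$ has no asymptotic expansion in pure powers of $1/L$, as is assumed in polynomial extrapolations.

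The exact level 28 contribution to $\gamma_4$ found in \cite{BR} provides a test. It is a rational number equal to $-0.0031749\ldots$. The first term of Eq.~(\ref{cn}) alone gives $-0.0031543$. Including the logarithms gives $-0.0031749$.

\section{Conclusion}

Every function in the off-shell 4-tachyon amplitude is an explicit product in $q$ and the root of Eq.~(\ref{master}). The Veneziano formula follows from the MSFT matrices exactly, and only for $d=26$. The logarithm at zero propagator length controls both the series in $x$ and the sum over levels, through Eqs.~(\ref{fn}) and (\ref{g4}).

Our results on truncation concern the total level of the intermediate fields. Truncating the size of the Neumann matrices, as in \cite{taylor}, is a different approximation, and we have not determined its error.

\section{Appendix}

Let $|B+1|\ge4$, $B\ne3$ and $-1\le c\le1$. We show that $H\neq\pm1/2$ on both sides of the cut. Here $\langle\cdot\rangle$ is the mean on $[-1,1]$ with weight $1/(\pi\sqrt{1-\nu^2})$.

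\emph{Case $c\ge0$.} We have $|B+\nu|\ge|B+1|-(1-\nu)\ge3+\nu$. Since $B\ne3$, the inequality $|B+\nu|>3+\nu$ holds for $\nu<1$. Therefore
\[
|H|<I(c)\equiv\Big\langle\sqrt{|c+\nu|/(3+\nu)}\Big\rangle.
\]
In terms of the complete elliptic integral $\mathbf K$,
\[
I'(c)=\frac{\mathbf K(k_c)-\mathbf K(\sqrt{1-k_c^2})}{\pi\sqrt{2(3-c)}},\qquad k_c^2=\frac{1+c}{3-c}.
\]
So $I$ decreases on $[0,1/3]$ and increases on $[1/3,1]$. An elementary integral gives $I(1)=1/2$. The Schwarz inequality gives
\[
I(0)^2\le\langle|\nu|\rangle\,\langle(3+\nu)^{-1}\rangle=\frac1{\pi\sqrt2}<\frac14.
\]
Hence $|H|<1/2$.

\emph{Case $c<0$, $\mathrm{Re}\,B\le0$.} Now $|B-1|\ge|B+1|\ge4$ and $B\neq-3$. The substitution $(B,c,\nu)\to(-B,-c,-\nu)$ reduces this to the first case.

\emph{Case $c<0$, $\mathrm{Re}\,B>0$.} Put $\varphi(\nu)=(B+\nu)^{-1/2}$, with positive real part. Up to an overall sign, the boundary values are
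\[
H=\big\langle\sqrt{(c+\nu)_+}\,\varphi\big\rangle\pm i\big\langle\sqrt{(c+\nu)_-}\,\varphi\big\rangle,
\]
where the subscripts denote positive and negative parts. Define
\[
\mathcal R(y)^2=\frac{y+\sqrt{y^2+(\mathrm{Im}\,B)^2}}{2\,[y^2+(\mathrm{Im}\,B)^2]},\qquad\mathcal R\geq0.
\]
Then $\mathrm{Re}\,\varphi(-\nu)=\mathcal R(\mathrm{Re}\,B-\nu)$ and $|\mathrm{Im}\,\varphi(\nu)|=\mathcal R(-\mathrm{Re}\,B-\nu)$. The function $\mathcal R$ is nondecreasing for $y<0$ and satisfies $\mathcal R(y)\ge\mathcal R(-|y|)$.

For $0<\nu\le1$ it follows that $\mathrm{Re}\,\varphi(-\nu)\ge|\mathrm{Im}\,\varphi(\nu)|$. Also $(c-\nu)_->(c+\nu)_+$, and $(c+\nu)_+$ vanishes for $\nu\le0$. Therefore
\[
\big\langle\sqrt{(c+\nu)_-}\,\mathrm{Re}\,\varphi\big\rangle>\big\langle\sqrt{(c+\nu)_+}\,|\mathrm{Im}\,\varphi|\big\rangle,
\]
and $H$ is not real. This completes the proof.

\end{document}
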